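\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\HMF}{\mathrm{HMF}^{\mathrm{gr}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
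\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\title[Gepner type stability conditions]{Gepner type stability conditions
via Kn\"orrer periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's theorem on the existence of Gepner type
stability conditions on graded matrix factorizations, for Calabi-Yau
hypersurfaces of dimension at most two and their linear sections.
The proof rests on an elementary observation: Harder-Narasimhan
filtrations lift along any variable whose degree is at least half the
degree of the potential. Together with Kn\"orrer periodicity, this reduces
the theorem to elliptic curves and to two K3 surfaces of Picard rank one,
where it is checked directly.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
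\tableofcontents

\section{Introduction}

\subsection{Motivation}
The graded matrix factorizations of a weighted homogeneous polynomial $W$
form a triangulated category $\HMF(W)$~\cite{Orl}. To build moduli spaces
of its objects, or to count them, one has to choose a Bridgeland stability
condition~\cite{Br1}. Toda~\cite{Tod} proposed a choice which is singled out by
its symmetry under the grade shift. He constructed it for elliptic curves,
for two families of K3 surfaces, and for their linear sections, by
a separate argument in each of five cases. The aim of this paper is to
replace most of that work by one computation with block matrices.

\subsection{Gepner type stability conditions on graded matrix factorizations}
Give the ring $A=\C[x_1,\dots,x_n]$ the grading $\deg x_i=a_i\in\Z_{>0}$,
and take $W\in A$ homogeneous of degree $d$, with no critical point outside
the origin. Put
\begin{align*}
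X=(W=0)\subset\mathbb{P}(a_1,\dots,a_n),\qquad
\varepsilon=\sum_{i=1}^n a_i-d,\qquad
\zeta=e^{2\pi\sqrt{-1}/d}.
\end{align*}
Here $X$ is a stack, and its points with non-trivial stabilizer are called
\emph{stacky}. An object $P$ of $\HMF(W)$ is a pair of maps
\begin{align}\label{MF}
P^0\to P^1\to P^0(d),\qquad P^i=\bigoplus_j A(n_{i,j}),
\end{align}
between graded free modules of finite rank, both of whose composites are
multiplication by $W$. The grade shift $\tau P=P(1)$ satisfies
$\tau^d=[2]$. The supertrace
\begin{align*}
Z_G(P)=\sum_j\zeta^{n_{0,j}}-\sum_j\zeta^{n_{1,j}}
\end{align*}
is a homomorphism on the Grothendieck group, and $Z_G\circ\tau=\zeta Z_G$.

\begin{conj}[{\cite[Conjecture~1.2]{Tod}}]\label{conj}
There exists $\sigma_G=(Z_G,\pP_G)\in\Stab(\HMF(W))$ of Gepner type with
respect to $(\tau,2/d)$, that is, with
$\tau\pP_G(\phi)=\pP_G(\phi+2/d)$ for all $\phi\in\R$.
\end{conj}

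\subsection{Result}
The first cases of the conjecture go back to Takahashi~\cite{Tak}, for
$n=a_1=1$, and to Kajiura-Saito-Takahashi~\cite{KST}, for $n=3$ and
$\varepsilon>0$. We give a new proof of the main theorem of~\cite{Tod}.

\begin{thm}[{\cite[Theorem~1.3]{Tod}}]\label{thm:main}
Suppose that $n-4\le\varepsilon\le0$ and that $X$ has no stacky point.
Then Conjecture~\ref{conj} holds for $W$.
\end{thm}

Toda's proof glues a heart along Orlov's semiorthogonal decomposition and
describes it by quivers with relations or by coherent systems. It then tilts
this heart, using the Clifford theorem of~\cite{LN} in one case,
and checks the stability of a list of objects in each case.
More recently, the conjecture has been treated for quintic threefolds
in~\cite{OAI}, for Fano hypersurfaces of degree $3$, $4$, $6$ by
Wu~\cite{Wu}, and for all smooth hypersurfaces in, and double covers of,
projective spaces by Aravena-Liu-Tevelev~\cite{ALT}. The last work
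contains most cases of Theorem~\ref{thm:main} and goes far beyond it.
It constructs stability conditions on tensor products of dg categories
with quiver categories, passes to an equivariant category to reach Fermat
polynomials in many variables, and then restricts to linear sections.
Wu starts instead from stability conditions on products of elliptic curves.

Our strategy is to stay with the matrices. Let $V\in A[u]$ have degree $d$,
where $\deg u\ge d/2$. We show in Proposition~\ref{prop:lift} that a Gepner
type stability condition for $V|_{u=0}$ induces one for $V$. The reason is
that the obstructions to lifting a Harder-Narasimhan filtration are
morphisms from a higher phase to a lower one. Now consider
\begin{align*}
W+y(u+y^{d-1}),\qquad W+(u+f)(v+g),
\end{align*}
where $\deg y=1$ and $f,g\in A$ have degree $d/2$. By Kn\"orrer
periodicity, both polynomials have the same category of factorizations as
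$W$. Setting $u$ and $v$ to zero, we find:
\begin{itemize}
\item[(a)] a Gepner type stability condition for $W+y^d$ gives one for $W$;
\item[(b)] a Gepner type stability condition for $W+fg$ gives one for $W$.
\end{itemize}
By (a), only the case $\varepsilon=0$ has to be considered
(see Table~\ref{table}). By (b), each of the two families of K3 surfaces
may be replaced by a single member, which we take to have Picard rank one.
For these two surfaces and for elliptic curves, the theorem comes down to
the stability of the ideal sheaf of a point, which takes a few lines.

\begin{table}[ht]
\caption{The reduction of the types $(a_1,\dots,a_n;d)$, for $W$ not linear}
\label{table}
\begin{tabular}{lll}\toprule
Calabi-Yau $X$ & its type & types obtained by (a)\\ \midrule
K3 surface & $(1,1,1,1;4)$ & $(1,1,1;4)$, $(1,1;4)$, $(1;4)$\\
K3 surface & $(3,1,1,1;6)$ & $(3,1,1;6)$, $(3,1;6)$, $(3;6)$\\
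elliptic curve & $(1,1,1;3)$ & $(1,1;3)$, $(1;3)$\\
elliptic curve & $(2,1,1;4)$ & $(2,1;4)$, $(2;4)$\\
elliptic curve & $(3,2,1;6)$ & $(3,2;6)$\\
two points & $(1,1;2)$ & $(1;2)$\\ \bottomrule
\end{tabular}
\end{table}

Like~\cite{Tod}, we use Orlov's theorem and Bridgeland's results on elliptic
curves and K3 surfaces. The other inputs are classical: Kn\"orrer periodicity
and the Noether-Lefschetz theorem.

Statement (a) is an instance of the
restriction to linear sections found in~\cite{ALT} and~\cite{Wu}. In~\cite{Wu},
restriction is proved by inducing t-structures on Ind-completions, in the
manner of Polishchuk~\cite{Pol} and Li~\cite{Li}. We too define semistable
objects as preimages under a functor, as in~\cite{Pol} and~\cite{MMS}, but we
obtain the filtrations by a finite sequence of changes of basis.
To our knowledge, Proposition~\ref{prop:lift} and the reduction to Picard
rank one by (b) are new. The idea of testing the Gepner type property on
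ideal sheaves of points is Toda's~\cite[Section~5]{Tod}.

\subsection{Plan of the paper}
Section~\ref{sec:Gep} fixes the definitions and recalls Kn\"orrer
periodicity. Section~\ref{sec:const} contains the lifting argument and the
proofs of (a) and (b). Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Its last subsection verifies the numerical and support
properties, the details of which are left aside in~\cite[Remark~2.2]{Tod}.

\section{Gepner type stability conditions}\label{sec:Gep}
In this section and the next, $d\ge1$ is fixed, $n\ge0$, and $W$ is any
element of the degree $d$ part of $A$. It may be zero or have non-isolated
singularities.

\subsection{Definitions}
A \emph{stability condition}~\cite{Br1} on a triangulated category $\dD$ is a
homomorphism $Z\colon K(\dD)\to\C$ together with full additive subcategories
$\pP(\phi)$, $\phi\in\R$, such that:
\begin{itemize}
\item $Z(E)\in\R_{>0}e^{\sqrt{-1}\pi\phi}$ for $0\ne E\in\pP(\phi)$;
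\item $\pP(\phi+1)=\pP(\phi)[1]$;
\item $\Hom(\pP(\phi_1),\pP(\phi_2))=0$ for $\phi_1>\phi_2$;
\item every non-zero object has a finite filtration by triangles, its
Harder-Narasimhan (HN) filtration, with factors $F_i\in\pP(\phi_i)$ and
$\phi_1>\phi_2>\cdots$.
\end{itemize}
The objects of $\pP(\phi)$ are called semistable of phase $\phi$, and the
simple ones are called stable. For an interval $I$, let $\pP(I)$ be the
extension closure of the $\pP(\phi)$ with $\phi\in I$. The stability condition
is \emph{locally finite} if, for some $\eta>0$, all the categories
$\pP((\phi-\eta,\phi+\eta))$ have finite length.

If the Euler form $\chi$ is defined on $\dD$, let $\nN(\dD)$ be the quotient
of $K(\dD)$ by the classes $e$ with $\chi(e,-)=0$. When this group is finitely
generated, $\Stab(\dD)$ denotes the set of locally finite stability conditions
with two further properties. The \emph{numerical property} says that $Z$
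factors through $\nN(\dD)$. The \emph{support property} says that, for some norm
on $\nN(\dD)_{\R}$, all semistable objects satisfy $\|E\|\le|Z(E)|$.

We postpone these finiteness properties to Subsection~\ref{subsec:support},
and work until then with the following notion.

\begin{defi}
A Gepner slicing for $W$ is a family $\pP$ such that $(Z_G,\pP)$ is a
stability condition on $\HMF(W)$ and $\tau\pP(\phi)=\pP(\phi+2/d)$ for all
$\phi$.
\end{defi}

\begin{rmk}\label{rmk:scalar}
To prove that a Gepner slicing exists, one may replace $Z_G$ by $cZ_G$ for
any $c\in\C^{\ast}$, since this only translates the phases.
\end{rmk}

\subsection{Graded matrix factorizations}\label{subsec:MF}
We extend (\ref{MF}) by $P^{i+2}=P^i(d)$, and write $D$ or $D_P$ for the maps
$P^i\to P^{i+1}$, so that $D^2=W$. Let $\Hom^k(P,Q)$ be the space of periodic
families of graded maps $P^i\to Q^{i+k}$. With the differential
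$f\mapsto D_Qf-(-1)^kfD_P$, these spaces form a complex $\Hom^{\bullet}(P,Q)$,
whose $k$-th cohomology is $\Hom(P,Q[k])$. Distinguished triangles come from
mapping cones.

For homogeneous $f,g$ with $\deg f+\deg g=d$, let $\{f,g\}$ denote the
factorization
\begin{align*}
A\xrightarrow{\ g\ }A(\deg g)\xrightarrow{\ f\ }A(d)
\end{align*}
of $fg$. Direct sums of the contractible objects $\{1,W\}(j)[k]$ are called
\emph{trivial}. A factorization is \emph{reduced} if the entries of $D$ lie in
$\mm=(x_1,\dots,x_n)$. Row and column operations split any factorization into
a reduced and a trivial one, and a homotopy equivalence between reduced
factorizations is an isomorphism by Nakayama's lemma (cf.~\cite{Eis}).
Hence homotopy equivalent factorizations become isomorphic after trivial
summands are added.

The tensor product of factorizations of $W$ and $W'$ is a factorization of
$W+W'$, and $Z_G$ is multiplicative. Choose a homogeneous expression
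$W=\sum x_iw_i$. It gives the Koszul factorization
\begin{align}\label{S}
S=\bigotimes_{i=1}^n\{x_i,w_i\}\in\HMF(W),\qquad
Z_G(S)=\prod_{i=1}^n(1-\zeta^{-a_i}).
\end{align}
In particular $Z_G\neq0$ if all the $a_i$ are less than $d$.

We use Kn\"orrer periodicity~\cite{Kno} in its graded form, which is a special
case of the main theorem of~\cite{Hir}.

\begin{thm}\label{thm:Kno}
Let $W\ne0$, and let $u,v$ be new variables of positive degrees with
$\deg u+\deg v=d$. Then $P\mapsto P\otimes_{\C}\{u,v\}$ is an equivalence
$\HMF(W)\to\HMF(W+uv)$. Here $\{u,v\}$ is formed over $\C[u,v]$.
\end{thm}

This functor commutes with $\tau$ and multiplies $Z_G$ by
$1-\zeta^{-\deg u}\ne0$. By Remark~\ref{rmk:scalar}, $W$ has a Gepner slicing
if and only if $W+uv$ has one.

\section{Construction of Gepner type stability conditions}\label{sec:const}

\subsection{Lifting along a variable of large degree}
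Let $u$ be a new variable of degree $b$, let $V\in A[u]$ be homogeneous of
degree $d$, and put $V_0=V|_{u=0}$. The functor
\begin{align*}
\HMF(V)\to\HMF(V_0),\qquad P\mapsto\overline{P}=P/uP
\end{align*}
is exact, commutes with $\tau$ and preserves $Z_G$.

\begin{prop}\label{prop:lift}
Suppose that $b\ge d/2$, and let $\pP_0$ be a Gepner slicing for $V_0$. Then
$\pP(\phi)=\{P:\overline{P}\in\pP_0(\phi)\}$ is a Gepner slicing for $V$.
\end{prop}

\begin{proof}
Filter $\Hom^{\bullet}(P,Q)$ by divisibility by powers of $u$. The filtration
is finite in each cohomological degree, and its graded pieces are the complexes
$\Hom^{\bullet}(\overline{P},\overline{Q}(-kb))$, $k\ge0$. Therefore
\begin{align*}
\Hom(\overline{P},\overline{Q}(-kb))=0\ \text{ for all }k\ge0
\quad\Longrightarrow\quad\Hom(P,Q)=0.
\end{align*}
Since $\tau^{-1}$ lowers phases, this gives $\Hom(\pP(\phi_1),\pP(\phi_2))=0$
for $\phi_1>\phi_2$. Taking $Q=P$, it also shows that $\overline{P}\cong0$
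implies $P\cong0$. So $Z_G$ has the required phase on the non-zero objects of
$\pP(\phi)$. The compatibility with $[1]$ and $\tau$ is clear.

It remains to lift the HN filtration of $\overline{P}$ to $P$. Let
$M\to\overline{P}\to N$ be the distinguished triangle in which $M$ is the first
HN factor. By induction on the number of factors, it is enough to lift this
triangle. For $k\ge1$, the functor $(-kb)[1]$ changes phases by
$1-2kb/d\le0$. All the HN factors of $N$ have smaller phase than $M$, so
\begin{align}\label{obstruction}
\Hom(M,N(-kb)[1])=0\qquad(k\ge1).
\end{align}

The object $\overline{P}$ is homotopy equivalent to the cone of $N[-1]\to M$,
which is $M\oplus N$ with an upper triangular differential. Trivial
factorizations of $V_0$ lift to trivial factorizations of $V$. After adding
trivial summands to $P$ and to $M$, we may therefore assume that $\overline{P}$
equals this cone. Lift homogeneous bases of $M$ and $N$ to a homogeneous basis
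of $P$. Then
\begin{align*}
D_P=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
\equiv\begin{pmatrix}D_M&\ast\\0&D_N\end{pmatrix}\pmod u .
\end{align*}
Suppose that $u^k$ divides $\gamma$, where $k\ge1$. The lower left block of
$D_P^2=V$ reads $\delta\gamma+\gamma\alpha=0$. Hence $(\gamma/u^k)|_{u=0}$ is a
cocycle in $\Hom^1(M,N(-kb))$. By (\ref{obstruction}) it equals $D_Nh-hD_M$ for
some $h\in\Hom^0(M,N(-kb))$. Change the basis of $P$ so that $D_P$ is replaced by
\begin{align*}
\begin{pmatrix}1&0\\u^kh&1\end{pmatrix}D_P
\begin{pmatrix}1&0\\-u^kh&1\end{pmatrix}.
\end{align*}
Nothing changes modulo $u$, and the new lower left block
\begin{align*}
\gamma-u^k(\delta h-h\alpha)-u^{2k}h\beta h
\end{align*}
is divisible by $u^{k+1}$. The entries of this block have fixed degrees, so
after finitely many steps $\gamma=0$. Then $\alpha$ and $\delta$ define
factorizations $\widetilde{M}$ and $\widetilde{N}$ of $V$, and
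$\widetilde{M}\to P\to\widetilde{N}$ is the required triangle.
\end{proof}

\subsection{Changing the potential}

\begin{cor}\label{cor:moves}
Let $W\ne0$ and $d\ge2$. Then $W$ has a Gepner slicing if one of the following
polynomials has one:
\begin{itemize}
\item[(a)] $W+y^d\in A[y]$, where $\deg y=1$;
\item[(b)] $W+\sum_{i=1}^lf_ig_i\in A$, where all $f_i,g_i\in A$ are
homogeneous of degree $d/2$.
\end{itemize}
\end{cor}

\begin{proof}
In case (a), put $V=W+y(u+y^{d-1})$, with $\deg u=d-1\ge d/2$. In case (b), put
$V=W+\sum_i(u_i+f_i)(v_i+g_i)$, with $\deg u_i=\deg v_i=d/2$. Setting $u$,
respectively all $u_i$ and $v_i$, to zero gives the polynomial in the
statement. So $V$ has a Gepner slicing, by Proposition~\ref{prop:lift} applied to
one variable at a time. A graded change of coordinates turns $V$ into $W+yu$,
respectively $W+\sum_iu_iv_i$. Now apply Theorem~\ref{thm:Kno}.
\end{proof}

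\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
From now on $W$ is as in Theorem~\ref{thm:main}. In
Subsections~\ref{subsec:red}--\ref{subsec:K3} we construct a Gepner slicing for
$W$. In Subsection~\ref{subsec:support} we show that it defines a point of
$\Stab(\HMF(W))$.

\subsection{Reduction step}\label{subsec:red}
If $\varepsilon<0$, then $d\ge2$, and $W+y^d$ again satisfies the assumptions of
the theorem. Indeed, its only critical point is the origin, $(n,\varepsilon)$
becomes $(n+1,\varepsilon+1)$, and points with $y\ne0$ have trivial stabilizer.
By Corollary~\ref{cor:moves}~(a), we may thus assume that $\varepsilon=0$ and
$n\le4$. Order the weights so that $a_1\ge\dots\ge a_n$.

\begin{lem}\label{lem:weights}
If $n=2$, the type $(a_1,\dots,a_n;d)$ is $(1,1;2)$. If $n=4$, it is
$(1,1,1,1;4)$ or $(3,1,1,1;6)$.
\end{lem}

\begin{proof}
The polynomial $W$ vanishes at a non-zero point of each coordinate plane. As
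that point is not stacky, the weights are pairwise coprime. If $a_i\nmid d$,
then $W$ vanishes on the $x_i$-axis, which gives a stacky point. Hence
$a_1\cdots a_n$ divides $d=\sum a_i$. This settles $n=2$. For $n=4$ it gives
$a_2a_3a_4\le4$, so $a_3=a_4=1$ by coprimality. Then $a_1\mid a_2+2$ and
$a_2\mid a_1+2$. If $a_2>1$, then $a_1>a_2$, so $a_1=a_2+2$ and $a_2\mid4$.
This makes $a_1$ and $a_2$ even, which is impossible. So $a_2=1$ and $a_1\mid3$.
\end{proof}

For both types with $n=4$, every monomial of degree $d$ is a product of two
monomials of degree $d/2$. By Corollary~\ref{cor:moves}~(b), it is enough to
treat one polynomial of each type. By the Noether-Lefschetz theorem, there are
smooth quartic surfaces of Picard rank one, and smooth double planes
$x_1^2=f_6(x_2,x_3,x_4)$ of Picard rank one (see~\cite{vL},~\cite{EJ} for explicit
examples). On these K3 surfaces $H=c_1(\oO_X(1))$ has square $4$ or $2$, so it
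is primitive, the intersection form being even. Thus for $n=4$ we may, and do,
assume that $\Pic(X)=\Z H$.

\subsection{The case of $n\le2$, $\varepsilon=0$}
Here every variable has degree at least $d/2$. By
Proposition~\ref{prop:lift}, it is enough to find a Gepner slicing for the
potential $0$ over the ring $\C$. Let $U$ be the factorization with $U^0=\C$ and
$U^1=0$. Every object is a direct sum of objects $U(j)[k]$ with $0\le j<d$ and
$k\in\Z$, and there are no non-zero morphisms between distinct ones. We give
$U(j)[k]$ the phase $2j/d+k$.

\subsection{Computation of the central charge}
We recall Orlov's theorem. Let $R=A/(W)$, and let
$D^{\mathrm{gr}}_{\mathrm{sg}}(R)$ be the bounded derived category of finitely
generated graded $R$-modules modulo perfect complexes.

\begin{thm}[{\cite[Theorems~2.5 and~3.10]{Orl}}]\label{thm:Orlov}
There is an equivalence $\HMF(W)\simeq D^{\mathrm{gr}}_{\mathrm{sg}}(R)$
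commuting with the grade shifts. If $\varepsilon\le0$, the functor
\begin{align*}
\Psi\colon D^b\Coh(X)\to D^{\mathrm{gr}}_{\mathrm{sg}}(R),\qquad
E\mapsto\bigoplus_{j\ge1}\dR\Gamma(X,E(j))
\end{align*}
is fully faithful, and its image forms a semiorthogonal decomposition together
with $-\varepsilon$ exceptional objects.
\end{thm}

Now let $\varepsilon=0$ and $n=3$ or $4$. Then $X$ is an elliptic curve or one
of our two K3 surfaces, $d\ge3$, and $\Psi$ is an equivalence. Put
$\Phi=\Psi^{-1}\tau\Psi$ and $\nN(X)=\nN(D^b\Coh(X))$, and let $I_x$ be the
ideal sheaf of $x\in X$. The functor $\Phi$ is described
in~\cite[Proposition~5.8]{BFK}. We need only the following part of that
description.

\begin{lem}\label{lem:Phi}
We have $[\Phi E]=[E(1)]-\chi(E(1))[\oO_X]$ in $K(X)$, and
$\Phi(\oO_x)\cong I_x[1]$.
\end{lem}

\begin{proof}
We have $\Psi(\oO_X)=R_{\ge1}$, which is isomorphic to $(R/R_{\ge1})[-1]$ in
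$D^{\mathrm{gr}}_{\mathrm{sg}}(R)$. The part of $\tau\Psi(E)$ of positive
degree is $\Psi(E(1))$, and the quotient by it is
$\dR\Gamma(E(1))\otimes R/R_{\ge1}$. This gives a distinguished triangle
\begin{align*}
\dR\Gamma(E(1))\otimes\oO_X\to E(1)\to\Phi(E).
\end{align*}
For $E=\oO_x$ the first map is non-zero, since $\Phi(\oO_x)$ is indecomposable.
\end{proof}

The homomorphism $Z=Z_G\circ\Psi$ satisfies $Z\circ\Phi=\zeta Z$, and it is
non-zero by (\ref{S}). On numerically trivial classes, $\Phi$ acts as the
unipotent operator $\otimes\oO_X(1)$. As $\zeta\ne1$, it follows that $Z$
factors through $\nN(X)$. Lemma~\ref{lem:Phi} gives
$Z(\oO_X)=(1-\zeta)Z(\oO_x)$, and for $n=4$ also
$\zeta Z(\oO_X(-1))=-Z(\oO_X)$. The classes appearing here generate $\nN(X)$, so
$Z(\oO_x)\ne0$. By Remark~\ref{rmk:scalar} we may rescale $Z$ so that
\begin{align}\label{values}
Z(\oO_x)=-1,\qquad Z(I_x)=\zeta,\qquad
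Z(\oO_X(-1))=\zeta^{-1}-1\ \text{ if }n=4.
\end{align}
These values determine $Z$.

Call a stability condition on $D^b\Coh(X)$ \emph{geometric} if it is numerical
and locally finite, and every $\oO_x$ is stable of phase $1$.

\begin{lem}\label{lem:recipe}
Suppose that $(Z,\pP)$ is the unique geometric stability condition with central
charge $Z$, and that every $I_x$ is stable of phase $2/d$. Then $W$ has a Gepner
slicing.
\end{lem}

\begin{proof}
Put $\pP'(\phi)=\Phi^{-1}\pP(\phi+2/d)$. Since $Z\circ\Phi=\zeta Z$, the pair
$(Z,\pP')$ is a stability condition. It is geometric because
$\Phi(\oO_x)\cong I_x[1]$. Hence $\pP'=\pP$.
\end{proof}

\subsection{The case of $n=3$, $\varepsilon=0$}
By (\ref{values}) we have $Z(E)=-\deg E+(\zeta-1)\rank E$. As $\Imm\zeta>0$,
this defines a geometric stability condition with heart $\Coh(X)$, which is
slope stability~\cite[Example~5.4]{Br1}. The line bundle $I_x$ is stable of
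phase $2/d$. By~\cite[Theorem~9.1]{Br1}, the universal cover of
$\mathrm{GL}_2^+(\R)$ acts freely and transitively on the numerical locally
finite stability conditions of an elliptic curve. So any two of them with central
charge $Z$ differ by an even shift, and only one is geometric. Thus
Lemma~\ref{lem:recipe} applies.

\subsection{The case of $n=4$, $\varepsilon=0$}\label{subsec:K3}
We identify $\nN(X)$ with $\Z\oplus\Pic(X)\oplus\Z$ by the Mukai vector
$\ch(E)\sqrt{\td_X}$. The Mukai pairing is
$\langle(r,l,s),(r',l',s')\rangle=l\cdot l'-rs'-r's$.

\begin{thm}[{\cite[Section~6, Lemma~10.1, Proposition~11.2]{Br2}}]\label{thm:K3}
Let $X$ be a projective K3 surface.

\emph{(i)} Let $B,\omega\in\Pic(X)_{\R}$ with $\omega$ ample, and put
$Z=\langle e^{B+\sqrt{-1}\omega},-\rangle$. Suppose that $Z(e)\notin\R_{\le0}$
for all $e\in\nN(X)$ of positive rank with $\langle e,e\rangle=-2$. Let $\tT$ be
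the extension closure of the torsion sheaves and the $\mu_\omega$-stable sheaves
of slope $>B\cdot\omega$, and let $\fF$ be that of the $\mu_\omega$-stable
sheaves of slope $\le B\cdot\omega$. Then there is a geometric stability
condition $(Z,\pP)$ whose heart $\aA=\pP((0,1])$ is the extension closure of
$\fF[1]$ and $\tT$.

\emph{(ii)} The heart of any geometric stability condition is the extension
closure of $\fF'[1]$ and $\tT'$ for some torsion pair $(\tT',\fF')$ on $\Coh(X)$.
\end{thm}

\begin{prop}
For the two K3 surfaces chosen in Subsection~\ref{subsec:red}, the hypotheses of
Lemma~\ref{lem:recipe} hold.
\end{prop}

\begin{proof}
Write $H^2=2m$, so that $(m,d)=(2,4)$ or $(1,6)$. In both cases
$\zeta+\zeta^{-1}=2-m$, that is, $(\zeta-1)^2=-m\zeta$. Put
$B+\sqrt{-1}\omega=(\zeta-1)H/m$. Then $B=-H/2$, the class $\omega$ is ample, and
\begin{align}\label{ZK3}
\langle e^{B+\sqrt{-1}\omega},(r,cH,s)\rangle=(r+2c)\zeta-(s+2c).
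\end{align}
The Mukai vectors of $\oO_x$, $I_x$ and $\oO_X(-1)$ are $(0,0,1)$, $(1,0,0)$ and
$(1,-H,m+1)$. On these, (\ref{ZK3}) takes the values (\ref{values}). So
(\ref{ZK3}) is our central charge $Z$.

\emph{Existence.} Let $e=(r,cH,s)$ satisfy $r>0$ and $Z(e)\in\R_{\le0}$. Then
$s\ge r=-2c>0$, so
\begin{align*}
\langle e,e\rangle=2mc^2-2rs\le4c^2-8c^2\le-4.
\end{align*}
Hence Theorem~\ref{thm:K3}~(i) gives a geometric stability condition $(Z,\pP)$.

\emph{Uniqueness.} Let $(\tT',\fF')$ be the torsion pair of another geometric
stability condition with central charge $Z$. The central charge of a non-zero
object of $\tT\cap\fF'$ would have its argument both in $(0,\pi]$ and in
$(-\pi,0]$. So $\tT\cap\fF'=0$. As $\tT$ is closed under quotients, we get
$\tT\subset\tT'$, and by symmetry $\tT=\tT'$. The hearts agree, hence so do the
stability conditions.

\emph{Stability of $I_x$.} The sheaf $I_x$ lies in $\tT\subset\aA$, because
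$B\cdot\omega<0$. Let $E\in\aA$ satisfy $\Imm Z(E)=0$. Since $\Imm Z$ is
positive on sheaves of positive rank in $\tT$, the sheaf $\hH^0(E)$ is torsion.
So $\Hom(E,I_x)=\Hom(\hH^0(E),I_x)=0$. Thus every non-zero subobject
$E\subset I_x$ in $\aA$ has $\Imm Z(E)>0$. By (\ref{ZK3}), the least positive
value of $\Imm Z$ is $\Imm\zeta=\Imm Z(I_x)$. Therefore $I_x/E$ is zero or has
phase $1>2/d$, and $I_x$ is stable of phase $2/d$.
\end{proof}

This completes the construction of a Gepner slicing in all cases.

\subsection{The numerical and support properties}\label{subsec:support}
We return to an arbitrary $W$ as in Theorem~\ref{thm:main}. If $n=1$ and
$\varepsilon=0$, then $W$ is linear and $\HMF(W)=0$. Otherwise all $a_i$ are
less than $d$, so $Z_G(S)\ne0$ by (\ref{S}). The group $\nN(\HMF(W))$ is
finitely generated by Theorem~\ref{thm:Orlov}.

In what follows, objects are represented by reduced factorizations. We put
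$\rho(P)=\rank P^0+\rank P^1$ and $T=\bigotimes_i\{x_i,0\}$. Note that
$P\otimes\{f,0\}$ is the cone of $f\colon P(-\deg f)\to P$. The next lemma is a
standard property of Koszul factorizations (cf.~\cite{Dyc}).

\begin{lem}\label{lem:Koszul}
\emph{(i)} The dimension of $\Hom(P,S(j)[k])$ is the number of summands $A(j)$
in $P^{-k}$.

\emph{(ii)} In $\HMF(W)$, the object $P\otimes T$ is a direct sum of $\rho(P)$
objects of the form $S(j)[k]$.
\end{lem}

\begin{proof}
View $A/\mm$ and $P/\mm P$, with zero differentials, as factorizations of $W$ by
non-free modules. Let $L$ be the kernel of one of the surjections
\begin{align*}
S\to A/\mm,\qquad P\otimes T\to P/\mm P,\qquad
(P/\mm P)\otimes_{\C}S\to P/\mm P.
\end{align*}
It carries the exterior degree $0\le p\le n$ of the Koszul complex of
$x_1,\dots,x_n$. Its differential is the sum of the Koszul differential, which
is exact on $L$ and lowers $p$ by one, and of terms which do not lower $p$. For
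$Q\in\HMF(W)$ the same is true of $\Hom^{\bullet}(Q,L)$, as $Q$ is free. So the
component of a cocycle with the least $p$ can always be removed by a coboundary,
and $\Hom^{\bullet}(Q,L)$ is acyclic. The first surjection now gives (i). The
other two show that $P\otimes T$ and $(P/\mm P)\otimes_{\C}S$ represent the same
functor, which gives (ii).
\end{proof}

The following proposition finishes the proof of Theorem~\ref{thm:main}. As
in~\cite{Che},~\cite{ALT} and~\cite{Wu}, the support property is deduced from a
bound on the dimensions of Hom spaces in terms of mass.

\begin{prop}
For any Gepner slicing $\pP$ for $W$, we have $(Z_G,\pP)\in\Stab(\HMF(W))$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:Koszul}~(i) gives $Z_G(P)=\sum_{j=0}^{d-1}\zeta^j\chi(P,S(j))$,
which is the numerical property.

For an object $P$ with HN factors $F_i$, put $\mass(P)=\sum_i|Z_G(F_i)|$. It is
at least $|Z_G(P)|$, additive on direct sums, and invariant under $\tau$ and
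$[1]$. It is also subadditive in distinguished triangles
(cf.~\cite[Proposition~3.3]{Ike}). Indeed, $\Imm(e^{-\sqrt{-1}\pi\theta}Z_G)$ is
additive and non-negative on the heart $\pP((\theta,\theta+1])$. So the long
exact cohomology sequence shows that
$\sum_i|\Imm(e^{-\sqrt{-1}\pi\theta}Z_G(F_i))|$ is subadditive, and the integral
of this sum over $0\le\theta\le1$ is $(2/\pi)\mass(P)$.

It follows that tensoring with $\{x_i,0\}$ at most doubles the mass. For
semistable $P$, Lemma~\ref{lem:Koszul}~(ii) therefore gives
\begin{align}\label{rankbound}
\rho(P)\,|Z_G(S)|\le\mass(P\otimes T)\le2^n|Z_G(P)|.
\end{align}
In particular, $\Ree(e^{-\sqrt{-1}\pi\phi}Z_G)$ has a positive lower bound on
the non-zero objects of $\pP((\phi-1/4,\phi+1/4))$. This proves local finiteness.

Finally, fix $Q\in\HMF(W)$. Differentiating $D^2=W$ shows that the partial
derivatives of $W$ act null-homotopically on every factorization. Since the
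singularity is isolated, so do all $x_i^l$ for some $l$. Hence $Q$ is a direct
summand of $Q\otimes\bigotimes_i\{x_i^l,0\}$. By the octahedral axiom, the latter
is an iterated extension of grade shifts of $Q\otimes T$, and so of objects
$S(j)[k]$. By Lemma~\ref{lem:Koszul}~(i), there is a constant $C_Q$ with
\begin{align*}
|\chi(P,Q)|\le\sum_k\dim\Hom(P,Q[k])\le C_Q\,\rho(P)
\end{align*}
for all $P$. Choose finitely many objects $Q_i$ such that the $\chi(-,Q_i)$ span
the dual of $\nN(\HMF(W))_{\R}$. By (\ref{rankbound}), the support property holds
for a multiple of the norm $\sum_i|\chi(-,Q_i)|$.
\end{proof}

\end{document}
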